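\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakZ}{\mathfrak{Z}}
\DeclareMathOperator{\Aut}{Aut}
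\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\conv}{conv}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Def}[1]{\mathrm{Def}_{#1}}
\newcommand{\DefqG}[1]{\mathrm{Def}^{\mathrm{qG}}_{#1}}
\newcommand{\TqG}[1]{\mathbb{T}^{\mathrm{qG},1}_{#1}}
\newcommand{\stack}[1]{\mathcal{M}^\mathrm{Kss}_{#1}}
\newcommand{\modspace}[1]{M^\mathrm{Kps}_{#1}}
\newcommand{\pow}[1]{\llbracket #1 \rrbracket}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title[Murphy's law for the nilpotents of K-moduli]{On Murphy's law for the non-reduced structure of K-moduli of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every nilpotent thickening of an affine space over $\QQ$ is, formally at the origin, isomorphic to a K-moduli space of Fano varieties. In particular, every fat point defined over $\QQ$ is a connected component of a K-moduli space, so Murphy's law holds for K-moduli to every finite order.

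The dimension of the Fano varieties depends only on the order of nilpotency. It follows that, in each sufficiently large dimension, the support of the nilradical of the K-moduli space satisfies Murphy's law and every monomial singularity occurs.
\end{abstract}

\maketitle

\section{Introduction}

This paper relates two kinds of schemes: K-moduli spaces of Fano varieties, and schemes of effective divisors on a toric surface which satisfy linear equations. We work over the field $\CC$ of complex numbers.

\subsection{Singularities of K-moduli}

By a \emph{Fano variety} we mean a projective variety with klt singularities and ample anticanonical divisor. We write $\stack{n}$ for the stack of K-semistable Fano $n$-folds and $\modspace{n}$ for its good moduli space. The latter is a disjoint union of projective schemes, and its closed points are the K-polystable Fano $n$-folds (see \cite{Xu}). Near such a variety $X$, the stack is described by the hull $R$ of the functor $\DefqG{X}$ of $\QQ$-Gorenstein deformations, and the space is described by the ring of invariants $R^{\Aut(X)}$.

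The ring $R$ is regular when $X$ is smooth. Kaloghiros and Petracci \cite{KP} found the first K-polystable Fano varieties for which it is not; one of them gives a connected component of $\modspace{3}$ isomorphic to $\Spec \CC[t]/(t^2)$. Petracci then found embedded points \cite{Pet-emb}. In \cite{Pet} he showed that the square of the deformation space of any isolated Gorenstein toric $3$-fold singularity is a retract of a singularity of $\stack{n}$, for $n \geq 3$, and he deduced that the number of local branches is unbounded. Recently Petracci and Villa \cite{PV} found a K-stable Fano $3$-fold with hull $\CC\pow{w_1,\dots,w_9}/(w_1^2,w_2^2)$.

The obstructions in these examples come from Altmann's deformation spaces of isolated toric singularities \cite{Alt}, which are very special. For instance, by \cite{Pet}, no isolated $\QQ$-Gorenstein toric singularity has hull $\CC\pow{x_1,\dots,x_d}/(x_1^3)$. Whether K-moduli satisfy Murphy's law in the sense of Vakil \cite{Vak} is raised in \cite{Pet}, with the expectation that toric geometry would not suffice to prove it. We show that finite quotients of toric varieties do suffice for the non-reduced structure.

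\begin{maintheorem} \label{thm:main}
For each integer $\nu \geq 2$ there is an integer $n(\nu)$ with the following property. Let $d, r \geq 0$ and let
\[
R = \CC\pow{b_1,\dots,b_d,x_1,\dots,x_r}/(J+I),
\]
where $J$ is generated by a (possibly empty) set of non-constant monomials in $b_1,\dots,b_d$, and $I$ is generated by polynomials with rational coefficients and satisfies
\[
(x_1,\dots,x_r)^\nu \subseteq I \subseteq (x_1,\dots,x_r).
\]
Then for every $n \geq n(\nu)$ there is a K-polystable Fano $n$-fold $X$, which is a quotient of a toric Fano variety by a finite group, such that:
\begin{enumerate}
\item $R$ is the hull of $\DefqG{X}$;
\item $R$ is the completed local ring of $\modspace{n}$ at $[X]$.
\end{enumerate}
\end{maintheorem}

The ring $R$ is obtained exactly, without a smooth factor or a retraction. The case $J=0$ gives the following statement.

\begin{maintheorem} \label{thm:thickenings}
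Let $U$ be an affine scheme of finite type over $\QQ$ whose reduction is an affine space. For every $n \gg 0$, the completed local ring of $U \times_\QQ \CC$ at the origin is a completed local ring of $\modspace{n}$.

In particular, if $R_0$ is any finite local $\QQ$-algebra with residue field $\QQ$, then $\Spec (R_0 \otimes_\QQ \CC)$ is a connected component of $\modspace{n}$ for every $n \gg 0$.
\end{maintheorem}

Thus every infinitesimal neighbourhood of a rational point on any scheme of finite type over $\QQ$ is a connected component of a K-moduli space. In this sense Murphy's law holds to every finite order. The case $\nu = 2$ gives statements in a fixed dimension.

\begin{maintheorem} \label{thm:fixed}
Fix $n \geq n(2)$. Let $d$ be arbitrary and let $\mathfrak{a} \subsetneq \CC\pow{b_1,\dots,b_d}$ be an ideal generated by polynomials with rational coefficients.
\begin{enumerate}
\item The ring $\CC\pow{b_1,\dots,b_d}/\mathfrak{a}$ is a completed local ring of the closed subscheme of $\modspace{n}$ defined by the annihilator of the nilradical.
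\item If $\mathfrak{a}$ is a monomial ideal, then $\CC\pow{b_1,\dots,b_d}/\mathfrak{a}$ is a completed local ring of $\modspace{n}$ itself.
\end{enumerate}
\end{maintheorem}

We add three comments on the scope of these results.
\begin{itemize}
\item By Theorem~\ref{thm:fixed}(1), embedded components of K-moduli spaces can have arbitrary singularities defined over $\QQ$.
\item Theorem~\ref{thm:fixed}(2) applies to Stanley--Reisner rings. So in large dimension one can prescribe, besides the number of branches, any simplicial complex as the pattern in which they meet.
\item We do not prove Murphy's law in full. The reductions of our germs are unions of coordinate subspaces, and our way of encoding addition works only for nilpotent elements. Moreover, our bound $n(\nu)$ is large and grows with $\nu$.
\end{itemize}

\subsection{Linear equations between divisors}

Altmann's equations have the form $\sum_i a_i x_i^k = 0$ for all $k \geq 1$, where the $a_i$ are integers with sum zero. They say that the divisor $\sum_i a_i [x_i]$ on the affine line vanishes. We replace the line by a toric surface $Y$ with an action of a finite group $\Gamma$, and we allow coefficients in the group ring $\ZZ[\Gamma]$. Theorem~\ref{thm:main} is the combination of two statements.

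The first is that linear equations of this kind can encode any ring $R$ as above (Proposition~\ref{prop:encoding}). As in Mn\"ev's universality theorem \cite{Mnev}, we break polynomial equations into elementary operations. Addition comes from the product expansion which defines big Witt vectors, and multiplication comes from the Newton polygons of three polynomials.

The second is that the solution scheme of every such system, near a torus invariant solution, appears on K-moduli in a dimension which depends only on $\Gamma$ (Theorem~\ref{thm:realisation}). Here we use concave functions with values in divisors, which describe torus actions by Altmann and Hausen \cite{AHa} and were used to construct deformations by Ilten and Vollmert \cite{IV}. We obtain K-polystability by a variant of the symmetrisation of a polygon in \cite{Pet}. Finite quotients of obstructed toric Fano varieties were suggested in \cite{PV} as a source of K-stable examples; for us, the finite group is part of the equations.

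\subsection*{Outline}
In \S\ref{sec:deformations} we collect what we need about deformations and Fano varieties. In \S\ref{sec:systems} we encode $R$ by a linear system of equations between divisors, and in \S\ref{sec:concave} we encode such a system by a single concave function. The Fano varieties are constructed in \S\ref{sec:fano}, and Theorems~\ref{thm:main}, \ref{thm:thickenings} and \ref{thm:fixed} are proved in \S\ref{sec:proofs}.

\subsection*{Notation and conventions}
The letter $A$ always denotes an artinian local $\CC$-algebra with residue field $\CC$ and maximal ideal $\frakm$. For a variety $Y$ we set $Y_A = Y \times \Spec A$. The $N$-torsion subgroup of a torus $T$ is $T[N]$. Toric varieties are normal, and reductive groups may be disconnected.

\section{Deformations} \label{sec:deformations}

\subsection{Equivariant and $\QQ$-Gorenstein deformations}

We call a map of deformation functors \emph{\'etale} if it is smooth and bijective on tangent spaces. Functors related by an \'etale map have the same hull. A map is \'etale if it is bijective on tangent spaces and induces an injection of obstruction spaces.

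For a scheme or a Deligne--Mumford stack with cotangent complex $\mathbb{L}$, set $\TT^i = \Ext^i(\mathbb{L},\cO)$. Then $\TT^1$ is the tangent space of its deformation functor and $\TT^2$ is an obstruction space. If a reductive group $H$ acts on a finitely generated algebra $S$, the functor $\Def{S}^H$ of $H$-equivariant deformations has tangent space $(\TT^1_S)^H$ and obstruction space $(\TT^2_S)^H$; see \cite{Ill, Rim}. For a Fano variety $X$, the functor $\DefqG{X}$ is the deformation functor of the canonical cover stack of $X$ \cite{AH}. We denote its tangent space by $\TqG{X}$.

On a Cohen--Macaulay scheme or stack, removing a closed subset of codimension $\geq 3$ induces a bijection on $\TT^1$ and an injection on $\TT^2$. Indeed, the local cohomology of $\cO$ along this subset vanishes in degrees $\leq 2$, and $\mathbb{L}$ lives in degrees $\leq 0$. This argument goes back to Schlessinger \cite{Sch}.

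\subsection{Toric Fano varieties and their quotients} \label{sec:facts}

We will use the following known results.
\begin{enumerate}[label=(F\arabic*)]
\item \label{F:toric} Let $\Pi$ be a polytope defined by finitely many inequalities $\ell \geq -1$, where each $\ell$ is a primitive integral linear form. Let $S$ be the graded monoid algebra whose degree $n$ part has the lattice points of $n\Pi$ as a basis. Then $Z = \Proj S$ is a toric Fano variety with anticanonical ring $S$. If the barycentre of $\Pi$ is the origin, then $Z$ is K-polystable \cite{BB, Ber}.
\item \label{F:aut} If no facet of $\Pi$ has a lattice point in its relative interior, then $\Aut(Z) = T_Z \rtimes \Aut(\Pi)$, where $T_Z$ is the big torus and $\Aut(\Pi)$ is the finite group of lattice automorphisms of $\Pi$ \cite[Proposition~2.8]{KP}.
\item \label{F:quotient} If a finite group acts on a K-polystable Fano variety, freely in codimension $1$, then the quotient is a K-polystable Fano variety \cite[Theorem~1.2]{LZ}.
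\item \label{F:luna} If $X$ is a K-polystable Fano $n$-fold, then $\Aut(X)$ is reductive \cite{ABHX}. It acts on the hull $R$ of $\DefqG{X}$, inducing the natural action on $\TqG{X}$, and $R^{\Aut(X)}$ is the completed local ring of $\modspace{n}$ at $[X]$. This follows from \cite{AHR}; see \cite[\S2.2]{KP}.
\end{enumerate}

\begin{proposition} \label{prop:quotient}
Let $Z$ be a toric Fano variety of dimension $\geq 2$ with anticanonical ring $S$. Let $G$ be a finite group which acts on $S$ by graded automorphisms, and which acts on a projective space $\PP$ freely outside a closed subset of codimension $\geq 3$. Set $X = (Z \times \PP)/G$.

Then $\DefqG{X}$ and $\Def{S}^{\Gm \times G}$ have the same hull. Moreover $\TqG{X} = (\TqG{Z})^G$, compatibly with the action of the normaliser of $G$ in $\Aut(Z) \times \Aut(\PP)$.
\end{proposition}

\begin{proof}
The canonical cover stack of $Z$ is $\frakZ = [(\Spec S \smallsetminus \{0\})/\Gm]$. Let $\PP^\circ \subseteq \PP$ be the locus where $G$ acts freely. Then $[(\frakZ \times \PP^\circ)/G]$ is an open substack of the canonical cover stack of $X$, so we have maps
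\[
\Def{S}^{\Gm \times G} \to \Def{[\frakZ/G]} \to \Def{[(\frakZ \times \PP)/G]} \to \Def{[(\frakZ \times \PP^\circ)/G]} \leftarrow \DefqG{X}.
\]
Each of them is bijective on $\TT^1$ and injective on $\TT^2$. For the last two, this holds because the stacks are klt, hence Cohen--Macaulay, and we remove a subset of codimension $\geq 3$. For the second, use the K\"unneth formula and the vanishing of the higher cohomology of $\cO_\frakZ$, of $\cO_\PP$ and of the tangent sheaf of $\PP$.

For the first map, $S$ is Cohen--Macaulay of dimension $\geq 3$, so we may remove the vertex. The cotangent complex of the punctured cone differs from the pullback of that of $\frakZ$ by a trivial line bundle. This does not affect $\TT^1$ and $\TT^2$, since $\rH^i(\cO_\frakZ)=0$ for $i>0$. The identifications of tangent spaces are natural, which gives the last assertion.
\end{proof}

\section{Linear equations between divisors} \label{sec:systems}

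\subsection{A toric surface} \label{sec:surface}

Fix $\nu \geq 2$. Let $M = \{ m \in \ZZ^3 \mid m_1+m_2+m_3=0\}$ be the root lattice of type $A_2$, with its Weyl group $W = \mathfrak{S}_3$, and let $T = \Spec \CC[M]$. The group $W$ acts transitively on the six roots and fixes no non-zero vector. Fix roots $\alpha$ and $\beta$ such that $\alpha+\beta$ is a root. They form a basis of $M$. Consider the triangles
\begin{align*}
\Delta_0 &= \conv \{0,\ \alpha,\ \alpha+\beta\}, \\
\Delta_1 &= \conv \{0,\ \alpha,\ \alpha+(\nu-1)(\alpha+\beta)\}, \\
\Delta_2 &= \conv \{0,\ \alpha,\ (\nu-1)\beta\}.
\end{align*}
Take the common refinement of the normal fans of all $W$-translates of these triangles and of the segment $[0,\alpha]$. Let $Y$ be the minimal resolution of the corresponding toric surface. It is smooth and projective, and $T \rtimes W$ acts on it. We denote its torus invariant prime divisors by $B_i$.

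Choose a $W$-invariant ample divisor with a positive coefficient at each $B_i$. Dividing it by a suitable integer gives a $W$-invariant ample $\QQ$-divisor
\[
L = \sum_i \frac{1}{l_i} B_i, \qquad l_i \in \ZZ, \quad l_i \geq 3.
\]
Set $C = \bigoplus_{k \geq 0} \rH^0(Y, \floor{kL})$, so that $Y = \Proj C$.

\begin{lemma} \label{lem:N}
There is a multiple $N$ of $\nu!$ such that the group $\Gamma = T[N] \rtimes W$ has the following properties.
\begin{enumerate}
\item The only $T[N]$-invariant functions in $\rH^0(Y,B_i)$ are the constants.
\item There is no non-zero $\Gamma$-invariant vector field on $Y$.
\item Every $\Gamma$-equivariant graded deformation of $C$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $\rH^0(Y,B_i)$, the space of vector fields on $Y$, and the degree $0$ part of $\TT^1_C$ are finite dimensional representations of $T$. For large $N$ their $T[N]$-invariants are their $T$-invariants. This gives (1). It gives (2) because $W$ fixes no non-zero element of the Lie algebra of $T$.

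For (3) it is enough to show that a deformation of the monoid algebra $C$ which is graded by $\ZZ \oplus M$ is trivial. Each non-zero graded piece of such a deformation is free of rank $1$. Inverting the generators gives a Laurent polynomial ring, and the deformation is the span of the same monomials as $C$.
\end{proof}

From now on $Y$, $L$, $N$ and $\Gamma$ are fixed. They depend only on $\nu$.

\subsection{Systems and their solutions}

Set $F_A = \CC(Y) \otimes_\CC A$. Let $\Div(Y_A) = \rH^0(Y, F_A^\times/\cO_{Y_A}^\times)$ be the group of Cartier divisors on $Y_A$, and let $\Div^0(Y_A)$ be the kernel of the reduction map to $\Div(Y)$. Since $\rH^1(Y,\cO_Y)=0$, we have
\begin{equation} \label{eq:div0}
\Div^0(Y_A) = (1+\frakm F_A)/(1+\frakm).
\end{equation}
The logarithm shows that the groups in \eqref{eq:div0} are $\QQ$-vector spaces. In particular $\Div(Y_A)$ is torsion free. A regular function whose reduction is invertible is itself invertible, so
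\begin{equation} \label{eq:empty}
\text{an effective divisor on $Y_A$ whose reduction is zero is zero.}
\end{equation}

\begin{definition}
A \emph{system} consists of a finite family $(D_e)_{e \in E}$ of torus invariant effective divisors on $Y$, which includes all the $B_i$, and of a finite non-empty set of equations
\begin{equation} \label{eq:linear}
\sum_{e \in E} \sum_{\gamma \in \Gamma} c_{e,\gamma}\, \gamma(D_e) = 0
\end{equation}
which this family satisfies. In each equation the $c_{e,\gamma}$ are integers, not all zero.

We denote by $\Sol(A)$ the set of families $(D_{e,A})_{e \in E}$ of effective divisors on $Y_A$ which reduce to $(D_e)_{e \in E}$ and satisfy the same equations.
\end{definition}

It is convenient to translate this into Laurent polynomials. By \eqref{eq:div0}, an effective lifting of $D_e$ has the form $D_e + \ddiv f_e$ for a unique $f_e \in 1 + \frakm \otimes \rH^0(Y,D_e)$ whose coefficient of $\chi^0$ is $1$. We call $f_e$ an \emph{unknown}. The following operations are available when building a system.

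\begin{itemize}
\item We can fix the liftings of the $B_i$. By Lemma~\ref{lem:N}(1), the equations $\gamma(B_i) = B_i$ for $\gamma \in T[N]$ force them to be trivial. We always include these equations.

\item We can introduce an unknown whose exponents lie in $\Delta$, where $\Delta$ is one of $\Delta_0$, $\Delta_1$, $\Delta_2$ or $[0,j\alpha]$ with $j \geq 0$. For this, take $D_e$ to be the divisor with polytope $\Delta$.

\item We can introduce an unknown of the form $1+c\chi^{j\alpha}$, for $1 \leq j \leq \nu$. Take $\Delta = [0,j\alpha]$ and require invariance under the kernel of $\chi^{j\alpha}$ in $T[N]$. This works because $j$ divides $N$.

\item We can require that a product of integer powers of $\Gamma$-translates of unknowns be constant. Indeed, $\prod (\gamma f_e)^{c_{e,\gamma}}$ is constant if and only if $\sum c_{e,\gamma} \gamma(D_{e,A})$ equals $\sum c_{e,\gamma} \gamma(D_e)$, and the latter is an integral combination of the $B_i$.
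\end{itemize}

An unknown of the form $1+c\chi^\alpha$ will be called a \emph{variable}, and we identify it with the element $c \in \frakm$. For every root $\rho$, the polynomial $1+c\chi^\rho$ is one of its $\Gamma$-translates.

\subsection{Arithmetic of nilpotent elements}

We say that a condition on some variables \emph{can be imposed} if we can add unknowns and equations to the system so that a solution of the old system extends to the new one if and only if it satisfies the condition, and the extension is then unique.

\begin{lemma} \label{lem:arithmetic}
The following conditions on variables can be imposed.
\begin{enumerate}
\item $y_1 \cdots y_k = 0$, where repetitions are allowed.
\item $a_1 y_1 + \dots + a_k y_k = 0$ with $a_i \in \ZZ$, provided that $(y_1,\dots,y_k)^\nu = 0$ in every solution.
\item $y = bx$, provided that $x^\nu = y^\nu = 0$ in every solution.
\end{enumerate}
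\end{lemma}

\begin{proof}
Set $s = \chi^\alpha$ and $t = \chi^\beta$. All expressions below lie in $A[s,t]$ and have constant term $1$, so two of them are equal as soon as their ratio is constant.

(1) Introduce an unknown with exponents in $[0,(k-1)\alpha]$ and require that it equal $\prod_i (1+y_i s)$.

(2) Introduce unknowns $1+c_j s^j$ for $2 \leq j < \nu$ and require that
\begin{equation} \label{eq:witt}
\prod_{i=1}^k (1+y_i s)^{a_i} = \prod_{j=2}^{\nu-1} (1+c_j s^j).
\end{equation}
Every element of $1+sA\pow{s}$ can be written uniquely as $\prod_{j \geq 1} (1+w_j s^j)$. For the left hand side of \eqref{eq:witt}, $w_j$ is a homogeneous polynomial of degree $j$ in the $y_i$, and $w_1 = \sum a_i y_i$. By hypothesis $w_j = 0$ for $j \geq \nu$. So \eqref{eq:witt} holds if and only if $w_1 = 0$ and $c_j = w_j$ for all $j$.

(3) Introduce unknowns $g_0$, $g_1$, $g_2$ with exponents in $\Delta_0$, $\Delta_1$, $\Delta_2$. They have the form
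\[
g_0 = 1 + ps + qst, \qquad g_1 = 1 + s\, h_1(st), \qquad g_2 = h_2(t) + cs,
\]
where $h_1$ and $h_2$ are polynomials of degree $<\nu$. Require that
\begin{align}
\prod_{\zeta^\nu = 1} g_0(s,\zeta t) &= (1+bs)^\nu, \label{eq:mult1} \\
g_0 &= (1+yst)\, g_1, \label{eq:mult2} \\
g_0 &= (1+xt)\, g_2. \label{eq:mult3}
\end{align}
These equations are allowed because $\nu$ divides $N$ and because $\alpha+\beta$ and $\beta$ are roots. The coefficient of $s$ in \eqref{eq:mult1} gives $p=b$. The coefficient of $st$ in \eqref{eq:mult2} gives $q=y$. The coefficients of $s$ and $st$ in \eqref{eq:mult3} give $c=p$ and $q=cx$. Hence $y=bx$, and $g_0$, $g_1$, $g_2$ are determined.

Conversely, suppose that $y = bx$. Since $x^\nu = y^\nu = 0$, the expressions
\[
g_0 = 1+bs+yst, \qquad g_1 = 1 + \frac{bs}{1+yst}, \qquad g_2 = \frac{1}{1+xt} + bs
\]
have the required form. They satisfy \eqref{eq:mult2} and \eqref{eq:mult3}. The left hand side of \eqref{eq:mult1} is $(1+bs)^\nu - (-yst)^\nu = (1+bs)^\nu$.
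\end{proof}

\begin{proposition} \label{prop:encoding}
For every ring $R$ as in Theorem~\ref{thm:main} there is a system whose functor $\Sol$ is prorepresented by $R$.
\end{proposition}

\begin{proof}
Start with variables $b_1,\dots,b_d,x_1,\dots,x_r$. By Lemma~\ref{lem:arithmetic}(1), impose the vanishing of finitely many monomials generating $J$ and of all monomials of degree $\nu$ in the $x_i$.

Choose finitely many polynomials with integer coefficients which generate $I$. Every monomial occurring in them is divisible by some $x_i$, so it is obtained from $x_i$ by multiplying by one variable at a time. For each partial product introduce a new variable $y$, impose $y^\nu=0$, and use Lemma~\ref{lem:arithmetic}(3) to make $y$ equal to that product. This puts no new condition on the original variables.

All the new variables take values in the ideal $(x_1,\dots,x_r)$, whose $\nu$th power is zero. So we can impose the vanishing of each generator of $I$ by Lemma~\ref{lem:arithmetic}(2). The solutions over $A$ of the resulting system are the tuples $(b,x) \in \frakm^{d+r}$ on which $J+I$ vanishes.
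\end{proof}

\section{Concave functions} \label{sec:concave}

\subsection{Kinks}

Let $K$ be a lattice and let $\mathbb{D}$ be a torsion free abelian group with a submonoid, whose elements we call \emph{effective}. The \emph{defect} of a function $\varphi \colon K \to \mathbb{D}$ is
\[
\delta\varphi(u,v) = \varphi(u+v) - \varphi(u) - \varphi(v).
\]
We say that $\varphi$ is \emph{concave} if all its defects are effective.

Let $\Sigma$ be a complete rational fan in $K_\RR$; its cones may contain lines. We say that $\varphi$ is \emph{$\Sigma$-linear} if on each maximal cone $\sigma$ it agrees with a homomorphism $\varphi_\sigma \colon K \to \mathbb{D}$. Let $\tau = \sigma \cap \sigma'$ be a \emph{wall}, i.e.\ a cone of codimension $1$, and let $n_\tau$ be the primitive linear form which vanishes on $\tau$ and is non-negative on $\sigma'$. Then
\[
\varphi_\sigma - \varphi_{\sigma'} = n_\tau \otimes \kappa_\tau
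\]
for a unique $\kappa_\tau \in \mathbb{D}$, which does not depend on the order of $\sigma$ and $\sigma'$. As in \cite{GHS}, we call it the \emph{kink} of $\varphi$ along $\tau$.

The kinks determine $\varphi$ up to a homomorphism. Going once around a cone of codimension $2$ gives the \emph{balancing condition} $\sum n_\tau \otimes \kappa_\tau = 0$. For a fan in $\ZZ^2$ with primitive ray generators $\rho$, this condition reads $\sum \rho \otimes \kappa_\rho = 0$, and every balanced collection is the collection of kinks of some function.

\begin{lemma} \label{lem:kinks}
For each wall $\tau$ there are $u,v \in K$ such that $\kappa_\tau = \delta\varphi(u,v)$ for every $\Sigma$-linear function $\varphi$. Such a function is concave if and only if all its kinks are effective.
\end{lemma}

\begin{proof}
Choose $u,v \in K$ with $n_\tau(u) = -1$ and $n_\tau(v) = 1$. After adding to both a large lattice point of the relative interior of $\tau$, we have $u \in \sigma$, $v \in \sigma'$ and $u+v \in \tau$. Then $\delta\varphi(u,v) = \kappa_\tau$.

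Suppose that the kinks are effective. For a maximal cone $\sigma$ and $u \in K$, follow the segment from a general point of $\sigma$ to $u$. This expresses $\varphi_\sigma(u) - \varphi(u)$ as a combination of kinks with non-negative integer coefficients. If $\sigma$ contains $u+v$, then $\delta\varphi(u,v) = (\varphi_\sigma - \varphi)(u) + (\varphi_\sigma - \varphi)(v)$, which is therefore effective.
\end{proof}

The next lemma puts any number of independent functions on a lattice of rank $3$. It is the reason why the dimension in Theorem~\ref{thm:main} depends only on $\nu$.

\begin{lemma} \label{lem:rank3}
Let $\Sigma_1,\dots,\Sigma_k$ be complete fans of strictly convex cones in lattices $K_1',\dots,K_k'$ of rank $1$ or $2$. There are surjections $\pi_j \colon \ZZ^3 \to K_j'$ with the following property. Let $\Sigma$ be the common refinement of the fans $\pi_j^{-1}\Sigma_j$. Then every $\Sigma$-linear function $\varphi$ is, up to a homomorphism, of the form $\sum_j \varphi_j \circ \pi_j$, where $\varphi_j$ is $\Sigma_j$-linear. The kinks of $\varphi$ are those of the $\varphi_j$.
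\end{lemma}

\begin{proof}
We call the preimage of a wall of $\Sigma_j$ a \emph{sheet} of index $j$. It is a plane if $K_j'$ has rank $1$, and otherwise a half-plane bounded by the line $\ker \pi_j$. Since $\mathrm{SL}_3(\ZZ)$ is Zariski dense in $\mathrm{SL}_3$, we can choose the $\pi_j$ so that the normals of any two or three sheets of distinct indices are linearly independent, and no line $\ker \pi_j$ lies in the span of a sheet of another index.

Each wall of $\Sigma$ then lies in a unique sheet. Consider a cone of codimension $2$ which does not lie in one of the lines $\ker \pi_j$. Exactly two sheets pass through it, and they cross transversally. As $\mathbb{D}$ is torsion free, the balancing condition says that the kink along each sheet is the same on both sides of the crossing. Hence the kink is constant along each sheet.

Around a line $\ker \pi_j$ the balancing condition is that of $\Sigma_j$. Note that primitive forms pull back to primitive forms, since $\pi_j$ is surjective. So there are functions $\varphi_j$ with the given kinks, and $\varphi - \sum \varphi_j \circ \pi_j$ has no non-zero kink.
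\end{proof}

\subsection{From systems to concave functions}

Let $\Gamma$ act on a lattice $K$, and let $\cD \colon K \to \Div(Y)$ be a $\Gamma$-equivariant concave function. A \emph{lifting} of $\cD$ to $A$ is a $\Gamma$-equivariant concave function $\cD_A \colon K \to \Div(Y_A)$ with reduction $\cD$. Two liftings are \emph{equivalent} if their difference is a homomorphism. By \eqref{eq:empty}, every lifting satisfies
\begin{equation} \label{eq:defect}
\delta\cD(u,v) = 0 \quad \Longrightarrow \quad \delta\cD_A(u,v) = 0.
\end{equation}

\begin{proposition} \label{prop:concave}
Let $K = \ZZ[\Gamma]^6$. For every system there is a $\Gamma$-equivariant concave function $\cD \colon K \to \Div(Y)$ with the following properties.
\begin{enumerate}
\item $\cD(u) = \sum_i h_i(u) B_i$, where each $h_i$ is a minimum of finitely many integral linear forms.
\item There are $u_e, v_e \in K$ with $\delta\cD(u_e,v_e) = D_e$ such that, for every $A$, the map $\cD_A \mapsto (\delta\cD_A(u_e,v_e))_{e \in E}$ is a bijection from the equivalence classes of liftings of $\cD$ to $\Sol(A)$.
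\end{enumerate}
\end{proposition}

\begin{proof}
Write $K = K_1 \oplus K_2$, where $K_1 = K_2 = \bigoplus_{\gamma \in \Gamma} \ZZ^3$. For a function $\varphi$ from $\ZZ^3$ to a $\Gamma$-module, define the equivariant function $\Ind \varphi \colon (u_\gamma)_\gamma \mapsto \sum_\gamma \gamma \varphi(u_\gamma)$. The lattice $K_1$ will record the divisors, and $K_2$ the equations. In Steps 1 and 2 we attach a function $\cD_A$ to each element of $\Sol(A)$, making all choices independently of $A$. The function $\cD$ is the one obtained for $A = \CC$.

\smallskip
\emph{Step 1: the divisors.} Apply Lemma~\ref{lem:rank3} to one copy of the complete fan in $\ZZ$ for each $e \in E$. Given any effective liftings $D_{e,A}$ of the $D_e$, set
\begin{equation} \label{eq:phi}
\varphi_A = \Ind \Big( \sum_{e \in E} \min(0,\pi_e)\, D_{e,A} \Big) \colon K_1 \longrightarrow \Div(Y_A).
\end{equation}
This function is concave, and its kinks are the divisors $\gamma(D_{e,A})$. Choose $u_e, v_e \in K_1$ with $\delta\varphi_A(u_e,v_e) = D_{e,A}$, by Lemma~\ref{lem:kinks}.

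Let $\mathbb{D}_A = K_1 \oplus \Div(Y_A)$. We declare $(p,F) \in \mathbb{D}_A$ to be effective if the divisor $\varphi_A(p) + F$ is effective. These elements form a $\Gamma$-stable submonoid, because $\varphi_A$ is concave and equivariant. For $p \in K_1$ set
\[
[p]_A = (p, -\varphi_A(p)) \in \mathbb{D}_A.
\]
By \eqref{eq:empty}, \emph{$[p]_A$ is the only effective element of $\mathbb{D}_A$ which reduces to $[p]_\CC$.} On the other hand
\[
(0, \gamma(D_{e,A})) = [\gamma u_e]_A + [\gamma v_e]_A - [\gamma u_e + \gamma v_e]_A.
\]
So each equation \eqref{eq:linear} for the $D_{e,A}$ can be rewritten as
\begin{equation} \label{eq:rewritten}
\sum_{i=1}^k \epsilon_i\, [p_i]_A = 0,
\end{equation}
where the $p_i \in K_1$ may be repeated, $\epsilon_i = \pm 1$, and both signs occur.

\smallskip
\emph{Step 2: the equations.} To the equation \eqref{eq:rewritten} we attach the complete fan in $\ZZ^2$ with rays
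\[
(\epsilon_1,1), \quad (\epsilon_2,2), \quad \dots, \quad (\epsilon_k,k), \quad (0,-1).
\]
If we assign the kink $[p_i]_A$ to $(\epsilon_i,i)$, then the balancing condition says two things: that \eqref{eq:rewritten} holds, and that the kink along $(0,-1)$ is the effective element $\sum_i i\,[p_i]_A$.

Suppose that $(D_{e,A}) \in \Sol(A)$. For the $j$th equation, let $\psi_{j,A} \colon \ZZ^2 \to \mathbb{D}_A$ be the function with these kinks which vanishes on a chosen maximal cone. Apply Lemma~\ref{lem:rank3} to these fans and set
\[
\psi_A = \Ind \Big( \sum_j \psi_{j,A} \circ \pi_j \Big) \colon K_2 \longrightarrow \mathbb{D}_A.
\]
This function is concave. Write $\psi_A = (a, \eta_A)$, and note that $a \colon K_2 \to K_1$ does not depend on $A$ or on the solution. Define
\begin{equation} \label{eq:D}
\cD_A(u_1,u_2) = \varphi_A(u_1 + a(u_2)) + \eta_A(u_2).
\end{equation}
Given $u,v \in K$, put $p = u_1+a(u_2)$, $q = v_1 + a(v_2)$ and $(w,F) = \delta\psi_A(u_2,v_2)$. Then
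\begin{equation} \label{eq:defectD}
\delta\cD_A(u,v) = \big( \varphi_A(p+q+w) - \varphi_A(p) - \varphi_A(q) - \varphi_A(w) \big) + \big( \varphi_A(w) + F \big).
\end{equation}
Both terms are effective, so $\cD_A$ is concave. It is equivariant and reduces to $\cD = \cD_\CC$.

The values of $\cD$ are torus invariant. By \eqref{eq:D}, $K_\RR$ is covered by finitely many full dimensional rational cones on each of which $\cD$ agrees with a homomorphism. Together with concavity this proves (1).

\smallskip
\emph{Step 3: there are no other liftings.} Let $\cD'$ be any lifting of $\cD$ to $A$. By \eqref{eq:defect} and equivariance, its restriction to $K_1$ is induced from a function on $\ZZ^3$ which is linear on the cones of the fan used in Step 1. By Lemmas~\ref{lem:kinks} and \ref{lem:rank3}, this restriction differs by an equivariant homomorphism $K_1 \to \Div^0(Y_A)$ from the function \eqref{eq:phi} attached to the divisors $D_{e,A} = \delta\cD'(u_e,v_e)$. After replacing $\cD'$ by an equivalent lifting, we may assume that $\cD'|_{K_1} = \varphi_A$.

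Set $\eta'(u_2) = \cD'(-a(u_2),u_2)$ and $\psi' = (a,\eta') \colon K_2 \to \mathbb{D}_A$. The defect of $\cD$ at the pair $(u_1+a(u_2),0)$, $(-a(u_2),u_2)$ is zero. By \eqref{eq:defect}, formula \eqref{eq:D} therefore holds for $\cD'$ and $\eta'$, and so \eqref{eq:defectD} holds for $\cD'$ and $\psi'$. Taking $p=q=0$ shows that $\psi'$ is concave.

The function $\psi'$ is equivariant and reduces to $\psi_\CC$. Since $0 = [0]_A$ is the only effective lifting of $0$, the defect of $\psi'$ vanishes wherever that of $\psi_\CC$ does. Hence $\psi'$ is induced from a function to which Lemma~\ref{lem:rank3} applies. In the fan attached to \eqref{eq:rewritten}, its kink along $(\epsilon_i,i)$ is an effective lifting of $[p_i]_\CC$, so it equals $[p_i]_A$. The balancing condition now shows that $(D_{e,A}) \in \Sol(A)$ and that $\psi'$ has the same kinks as $\psi_A$. Thus $\eta' - \eta_A$ is a homomorphism, and $\cD'$ is equivalent to $\cD_A$. This proves (2).
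\end{proof}

\section{Deformations of K-polystable Fano varieties} \label{sec:fano}

The aim of this section is the following result.

\begin{theorem} \label{thm:realisation}
There is an integer $n(\nu)$ with the following property. Suppose that the functor $\Sol$ of a system is prorepresented by $R$. Then for every $n \geq n(\nu)$ there is a K-polystable Fano $n$-fold $X$, which is a finite quotient of a toric Fano variety, such that $R$ is the hull of $\DefqG{X}$ and $\Aut(X)$ acts trivially on $\TqG{X}$.
\end{theorem}

We fix the system, and we fix $K$ and $\cD$ as in Proposition~\ref{prop:concave}. We extend $\cD$ to $K_\RR$ by means of the functions $h_i$.

\subsection{From concave functions to toric Fano varieties}

\begin{construction} \label{constr:Z}
The group $\Gamma$ permutes the standard basis of $K$. Let $Q \subset K_\RR$ be the cube in which all coordinates have absolute value $\leq 1/l$. Here $l \geq 3$ is an integer so large that $L + \cD(u)$ is ample for all $u \in Q$. Consider the polytopes
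\begin{align*}
P &= \{ (m,u) \in M_\RR \times Q \mid \ddiv \chi^m + L + \cD(u) \geq 0 \}, \\
\Pi &= \{ (z,m,u,m') \mid |z| \leq 1, \ (m,u) \in (1-z)P, \ (m',-u) \in (1+z)P \},
\end{align*}
the second one with respect to the lattice $\ZZ \oplus M \oplus K \oplus M$. Let $S$ be the graded monoid algebra of $\Pi$ and let $Z = \Proj S$. It has dimension $6|\Gamma|+5$.
\end{construction}

Both $P$ and $\Pi$ are stable under the linear action of $\Gamma$, where $\Gamma$ acts on $M$ through $W$ and acts trivially on $z$.

\begin{lemma} \label{lem:Z}
The variety $Z$ is a K-polystable toric Fano variety with anticanonical ring $S$, and $\Aut(Z) = T_Z \rtimes \Aut(\Pi)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:concave}(1) and the form of $L$ and $Q$, the polytope $P$ is defined by inequalities $\ell(m,u) \geq -1$ with $\ell$ integral. Hence $\Pi$ is defined by the inequalities
\[
\ell(m,u) - z \geq -1, \qquad \ell(m',-u) + z \geq -1,
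\]
and these linear forms are primitive. The involution $(z,m,u,m') \mapsto (-z,m',-u,m)$ preserves $\Pi$, so the barycentre of $\Pi$ has $z=0$ and $u=0$. The barycentre is also fixed by $\Gamma$, so $m=m'=0$. Now apply \ref{F:toric}.

Since $l$ and the $l_i$ are at least $3$, the origin is the only lattice point of $2P$. So the only non-zero lattice points of $\Pi$ are $(\pm 1,0,0,0)$. They lie on the faces $z = \pm 1$, which have dimension $2$. Hence \ref{F:aut} applies.
\end{proof}

\subsection{Equivariant deformations of the anticanonical ring}

The monomials of $S$ are indexed by tuples $(n,z,m,u,m')$, where $n$ is the degree. Forgetting $m$, we grade $S$ by the lattice
\[
\Lambda = \ZZ \oplus \ZZ \oplus K \oplus M \ \ni \ \lambda = (n,z,u,m').
\]
We regard $K$ as a sublattice of $\Lambda$. Put $k = n-z$ and $\lambda_0 = (1,0,0,0)$. Let $\Lambda^+$ be the set of lattice points of the cone
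\[
|z| \leq n, \qquad u \in kQ, \qquad (m',-u) \in (n+z)P,
\]
which contains $\lambda_0$ in its interior. Then
\begin{equation} \label{eq:S}
S = \bigoplus_{\lambda \in \Lambda^+} \rH^0\big(Y, \floor{kL} + \cD(u)\big)\, \mathrm{e}^\lambda \ \subseteq \ \CC(Y)[\Lambda].
\end{equation}
The part of $S$ whose degrees are multiples of $\lambda_0$ is the ring $C$ of \S\ref{sec:surface}. The group $\Gamma$ acts on $\CC(Y)$ and on $\Lambda$, and this action preserves $S$. So the reductive group $H = \Hom(\Lambda,\Gm) \rtimes \Gamma$ acts on $S$.

For each $\lambda \in \Lambda$, the graded $C$-module $\bigoplus_j S_{\lambda + j\lambda_0}$ defines a sheaf $\cB_\lambda$ on $Y = \Proj C$. Since $\lambda + j\lambda_0 \in \Lambda^+$ for $j \gg 0$, we have $\cB_\lambda = \cO_Y(\floor{kL} + \cD(u))$. In particular, $D_e$ is the zero divisor of the multiplication map
\begin{equation} \label{eq:recover}
\cB_{u_e} \otimes \cB_{v_e} \longrightarrow \cB_{u_e+v_e}.
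\end{equation}

\begin{proposition} \label{prop:graded}
The functors $\Def{S}^H$ and $\Sol$ are isomorphic.
\end{proposition}

\begin{proof}
Given a lifting $\cD_A$ of $\cD$, set
\begin{equation} \label{eq:SA}
S_A = \bigoplus_{\lambda \in \Lambda^+} \rH^0\big(Y_A, \floor{kL} + \cD_A(u)\big)\, \mathrm{e}^\lambda \ \subseteq \ F_A[\Lambda].
\end{equation}
This is an $H$-stable subalgebra, because $\cD_A$ is concave and equivariant. For $\lambda \in \Lambda^+$ the torus invariant $\QQ$-divisor $kL + \cD(u)$ is nef, so its round-down has no higher cohomology \cite[Theorem~9.3.5]{CLS}. Hence $S_A$ is flat over $A$ and reduces to $S$.

By \eqref{eq:div0} and averaging over $\Gamma$, every equivariant homomorphism from a lattice to $\Div^0(Y_A)$ lifts to an equivariant homomorphism to $1+\frakm F_A$. Rescaling the $\mathrm{e}^\lambda$ by such a lift shows that equivalent liftings give isomorphic deformations. By Proposition~\ref{prop:concave} we get a natural map $\Sol \to \Def{S}^H$.

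\emph{Injectivity.} An isomorphism between two deformations \eqref{eq:SA} induces a $\Gamma$-equivariant automorphism of $Y_A = \Proj (C \otimes A)$ which reduces to the identity. By Lemma~\ref{lem:N}(2) it is the identity. The divisors $D_{e,A}$ are recovered from $S_A$ as in \eqref{eq:recover}, so they are the same for the two deformations.

\emph{Surjectivity.} Let $S'$ be an $H$-equivariant deformation of $S$ over $A$. By Lemma~\ref{lem:N}(3) we can identify $\bigoplus_j S'_{j\lambda_0}$ equivariantly with $C \otimes A$. Let $S''$ be the localisation of $S'$ at the non-zero homogeneous elements of $C$. It is flat over $A$, it contains $F_A[\ZZ\lambda_0]$, and it reduces to $\CC(Y)[\Lambda]$.

Write $\Lambda = \ZZ\lambda_0 \oplus K \oplus \Lambda'$, where $\Lambda'$ is defined by $k=0$ and $u=0$. Homogeneous lifts of the $\mathrm{e}^\lambda$ are units of $S''$. Choosing them for a basis of $K \oplus \Lambda'$ gives an isomorphism $S'' \simeq F_A[\Lambda]$. These choices form a torsor under the $\QQ$-vector space $\Hom(K \oplus \Lambda', 1+\frakm F_A)$, so by averaging we can choose a $\Gamma$-equivariant isomorphism.

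The sheaves $\cB'_\lambda$ on $Y_A$ attached to $S'$ are flat over $A$ and reduce to the invertible sheaves $\cB_\lambda$. So they are invertible subsheaves of $F_A$, say $\cB'_\lambda = \cO(\cE(\lambda))$. The function $\cE \colon \Lambda \to \Div(Y_A)$ is equivariant and concave, it reduces to $\floor{kL} + \cD(u)$, and $\cE(k\lambda_0) = \floor{kL}$. By \eqref{eq:empty},
\[
\cE(k\lambda_0 + u + w) = \floor{kL} + \cE(u) + \cE(w) \qquad \text{for } u \in K, \ w \in \Lambda',
\]
and $\cE|_{\Lambda'}$ is a homomorphism to $\Div^0(Y_A)$. After rescaling the $\mathrm{e}^w$ equivariantly we may assume that $\cE|_{\Lambda'} = 0$.

Now $\cD_A = \cE|_K$ is a lifting of $\cD$, and the natural maps $S'_\lambda \to \rH^0(Y_A,\cB'_\lambda)$ give an equivariant homomorphism $S' \to S_A$. It reduces to the identity of $S$, so it is an isomorphism by flatness.
\end{proof}

\subsection{The finite quotient}

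We now replace $H$ by a finite group and take a quotient. Let $\Lambda_0 \subset \Lambda$ be the sublattice $n=0$. It is also the quotient of the character lattice of $T_Z$ by the first copy of $M$, so it is the character lattice of a subtorus $T_0 \subset T_Z$. We have $H = \Gm \times (T_0 \rtimes \Gamma)$, where $\Gm$ gives the grading by $n$.

Let $\Omega$ be the finite group of automorphisms of $\Lambda_0$ induced by the elements of $\Aut(\Pi)$ which normalise $T_0$. The group $\Gamma$ acts faithfully on $K$, so it is a subgroup of $\Omega$.

\begin{construction} \label{constr:X}
Choose a basis $\Xi_0$ of $\Lambda_0$, and a vector $\xi \in \Lambda_0 \smallsetminus \Omega\Xi_0$ with trivial stabiliser in $\Omega$. Set
\[
\Xi = \{0\} \cup \Gamma\Xi_0 \cup \Gamma\xi.
\]
An element of $\Omega$ which preserves $\Xi$ sends $\xi$ into $\Gamma\xi$, so it lies in $\Gamma$. Choose a prime $p$ so large that:
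\begin{enumerate}[label=(\roman*)]
\item $T_0$ and $T_0[p]$ have the same invariants in the finite dimensional space $(\TT^1_S)^{\Gm} = \TqG{Z}$;
\item every element of $\Aut(\Pi)$ which normalises $T_0[p]$ normalises $T_0$;
\item reduction modulo $p$ is injective on $\Omega\Xi$.
\end{enumerate}
Set $G = T_0[p] \rtimes \Gamma$. It acts on $\CC^\Xi$: the group $\Gamma$ permutes the basis, and $T_0[p]$ acts on each basis vector by the corresponding character. For an integer $c \geq 1$, set
\[
V = (\CC^\Xi)^{\oplus 3} \oplus \CC^c \qquad \text{and} \qquad X = (Z \times \PP(V))/G,
\]
where $G$ acts trivially on $\CC^c$.
\end{construction}

\begin{lemma} \label{lem:hull}
The variety $X$ is a K-polystable Fano variety, and $\DefqG{X}$ has the same hull as $\Sol$.
\end{lemma}

\begin{proof}
The representation $\CC^\Xi$ is faithful and has a non-zero fixed vector. So no element $g \neq 1$ of $G$ acts on it as a scalar, and every eigenspace of $g$ in $V$ has codimension $\geq 3$. Hence $G$ acts freely on $\PP(V)$ outside a subset of codimension $\geq 3$. The toric variety $Z \times \PP(V)$ is K-polystable by \ref{F:toric}, and so is $X$ by \ref{F:quotient}.

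The forgetful map $\Def{S}^H \to \Def{S}^{\Gm \times G}$ is bijective on tangent spaces by (i), and it is injective on obstruction spaces. So it is \'etale, and we conclude by Propositions~\ref{prop:quotient} and \ref{prop:graded}.
\end{proof}

\begin{lemma} \label{lem:aut}
The group $\Aut(X)$ acts trivially on $\TqG{X}$.
\end{lemma}

\begin{proof}
\emph{Step 1: lifting an automorphism.} Let $\widetilde{Z} \to Z$ be the toric cover defined by the sublattice spanned by the ray generators of the fan of $Z$. It is \'etale in codimension $1$, and the smooth locus of $\widetilde{Z}$ is simply connected \cite[\S12.1]{CLS}. So $\widetilde{Z} \times \PP(V)$ is the normalisation of $X$ in the universal cover of its smooth locus. Every automorphism $g$ of $X$ therefore lifts to an automorphism of $\widetilde{Z} \times \PP(V)$ which normalises the Galois group over $X$.

Since $\dim \PP(V) > \dim Z$, every morphism $\PP(V) \to \widetilde{Z}$ is constant. So is every morphism $\widetilde{Z} \to \PGL(V)$. Hence $\Aut(\widetilde{Z} \times \PP(V)) = \Aut(\widetilde{Z}) \times \PGL(V)$. The lift of $g$ thus normalises the subgroup of the Galois group which acts trivially on $\PP(V)$. This subgroup is the Galois group of $\widetilde{Z} \to Z$. So $g$ is induced by a pair $(g_1,g_2) \in \Aut(Z) \times \PGL(V)$ which normalises $G$.

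\emph{Step 2: the action on $T_0$.} By Lemma~\ref{lem:Z}, $g_1$ normalises $T_Z$, hence also $G \cap T_Z = T_0[p]$. By (ii) it normalises $T_0$, so it induces an element $\omega \in \Omega$. Because of $g_2$, the element $\omega$ preserves the weights of $T_0[p]$ on $V$, with their multiplicities, up to a translation. The weight $0$ has multiplicity $3+c$ and all others have multiplicity $3$, so the translation is zero. By (iii) we get $\omega\Xi = \Xi$, hence $\omega \in \Gamma$. After multiplying $(g_1,g_2)$ by an element of $G$, we may assume that $\omega = 1$.

\emph{Step 3: the action on $Y$.} Now $g_1 \in T_Z \rtimes \Aut(\Pi)$ acts on $S$ preserving the $\Lambda$-grading. So it induces an automorphism $\bar{g}$ of $Y = \Proj C$. By \eqref{eq:recover}, $\bar{g}$ preserves every $D_e$, and in particular every $B_i$. Hence $\bar{g} \in T$.

For $\gamma \in \Gamma$, the element $g_1 \gamma g_1^{-1}$ of $G$ acts on $\Lambda_0$ as $\gamma$ does, so it lies in $\gamma T_0[p]$. As $T_0$ acts trivially on $Y$, it follows that $\bar{g}$ commutes with $W$. Therefore all roots take the same value at $\bar{g}$. Since $\alpha$, $\beta$ and $\alpha+\beta$ are roots, this value is $1$, so $\bar{g} = 1$.

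Thus $g_1$ acts on each invertible sheaf $\cB_\lambda$ by a constant, and these constants form a character of $\Lambda$. This means that $g_1 \in T_0$. By (i), $T_0$ acts trivially on $(\TqG{Z})^G$, which is $\TqG{X}$ by Proposition~\ref{prop:quotient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realisation}]
The lattice $\Lambda_0$ has rank $6|\Gamma|+3$, so $|\Xi| \leq 1 + |\Gamma|(6|\Gamma|+4)$. We have $\dim X = 6|\Gamma| + 4 + 3|\Xi| + c$, where $c \geq 1$ is arbitrary. So $X$ can be given any dimension
\[
n \geq n(\nu) := 18|\Gamma|^2 + 18|\Gamma| + 8.
\]
The other assertions are Lemmas~\ref{lem:hull} and \ref{lem:aut}.
\end{proof}

\subsection{Proofs of the main theorems} \label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:realisation} to the system given by Proposition~\ref{prop:encoding}. This proves (1). The reductive group $\Aut(X)$ acts trivially on the cotangent space of $R$, hence on the associated graded ring of $R$. By complete reducibility it acts trivially on the quotient of $R$ by each power of the maximal ideal, and so on $R$. Now (2) follows from \ref{F:luna}.
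\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thickenings}]
Lift the coordinates of the affine space to functions $b_1,\dots,b_d$ on $U$, and choose generators $x_1,\dots,x_r$ of the nilradical. Then $U = \Spec \QQ[b,x]/I$ with $(x)^\nu \subseteq I \subseteq (x)$ for some $\nu \geq 2$. Apply Theorem~\ref{thm:main} with $J=0$. If $d=0$, then the local ring of $\modspace{n}$ at $[X]$ is artinian, so its spectrum is a connected component of $\modspace{n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For (1), apply Theorem~\ref{thm:main} with $\nu=2$ to the ring
\[
R = \CC\pow{b_1,\dots,b_d,x}/(x^2, x\mathfrak{a}).
\]
Its nilradical is generated by $x$, and the annihilator of $x$ is generated by $x$ and $\mathfrak{a}$. For schemes of finite type over $\CC$, the nilradical and its annihilator commute with completion, so (1) follows. For (2), take $r=0$ and $J = \mathfrak{a}$.
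\end{proof}

\end{document}
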